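\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\If}{\mathrm{I}_f}
\newcommand{\Iinf}{\mathrm{I}_\infty}
\newcommand{\IIf}{\mathrm{II}_f}
\newcommand{\IIinf}{\mathrm{II}_\infty}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Maximal quotient rings of Type II]{Group algebras with maximal quotient rings of Type II}
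\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Over every field, a locally finite group is constructed whose group algebra is prime and regular and has a simple maximal right quotient ring of Type $\IIf$. Prime nonsingular examples coming from metabelian groups are also given, and the amenable groups are characterized as the subgroups of such examples. The Type $\IIinf$ part of the maximal right quotient ring of a regular group algebra is shown to be zero. The types which occur for regular group algebras are thus exactly $\If$, $\IIf$ and $\III$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GoVa1975} Goursaud and Valette studied the maximal right quotient ring $Q(KG)$ of a von Neumann regular group algebra $KG$. This ring is regular and right self-injective, so it is a product of rings of Types $\If$, $\Iinf$, $\IIf$, $\IIinf$ and $\III$, and a basic problem is to decide which of the five factors can be non-zero. The work of Ced\'o on the Type I part (see \cite{Ce1988a} and \cite{Ce1988b}) led to the theorem of Ced\'o and Hartley \cite{CeHa1992} that Type $\Iinf$ never occurs. The parallel problem for prime nonsingular group algebras is the subject of Hannah's thesis (see \cite{Ha1978}). Hannah and O'Meara \cite{HaOM1977} proved that if $KG$ is prime and nonsingular and all conjugacy classes of $G$ are countable, then $Q(KG)$ is a full linear ring or is simple and directly infinite. In particular it is not of Type II. As far as we know, it has remained open whether Type II can occur for a group algebra at all.

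We show that it can, over every field. It occurs for metabelian groups (Theorem \ref{thm:wreath} and Corollary \ref{cor:metabelian}), and for regular group algebras of locally finite groups (Theorem \ref{thm:lf} and Corollary \ref{cor:lf}). The groups can be taken to have cardinality $\aleph_1$, which is the least possible by the theorem of Hannah and O'Meara, and no set-theoretic hypothesis is used. We also prove that Type $\IIinf$ does not occur for any regular group algebra (Theorem \ref{thm:infinite}). This completes the list of types in the regular case (Corollary \ref{cor:list}). We do not decide whether Type $\IIinf$ can occur for a nonsingular group algebra which is not regular.

Our method is to bound from below the density of an essential right ideal. The density is a variant of the dimension studied by Elek \cite{El2003}, and the use of F{\o}lner sets in Lemma \ref{lemma:sum} goes back to Tamari \cite{Ta1954}. The metabelian examples pass through simple skew group rings. They may be related to Kambara's construction \cite{Ka1991} of directly finite regular rings which are self-injective on one side only; we have not compared the two in detail. The locally finite examples rest instead on an inequality for commuting algebras of operators (Lemma \ref{lemma:commuting}). The proof of Theorem \ref{thm:infinite} recovers the theorem of Ced\'o and Hartley as well. A dimension function of the kind used there was applied to prime group algebras of locally finite groups by Hannah \cite{Ha1978}, and we claim Theorem \ref{thm:infinite} as new only for Type $\IIinf$ in the absence of primeness.

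\subsection*{Contents}

In Section \ref{sec:prelim} the density of a right ideal is defined (Definition \ref{def:density}) and a criterion for direct finiteness is proved (Proposition \ref{prop:main}). The criterion is applied to wreath products with a free abelian base in Section \ref{sec:wreath} (Theorem \ref{thm:wreath}), and to locally finite groups in Section \ref{sec:lf} (Theorem \ref{thm:lf}). Types $\Iinf$ and $\IIinf$ are excluded in Section \ref{sec:infinite} (Theorem \ref{thm:infinite}). The examples and the resulting classification are collected in Section \ref{sec:examples}.

\subsection*{Notation and conventions}

Rings are unital, modules are right modules unless otherwise stated, and $K$ is an arbitrary field. We write $nA$ for the direct sum of $n$ copies of a module $A$, and $A\lesssim B$ if $A$ embeds in $B$. A module is \emph{directly finite} if it is not isomorphic to a proper direct summand of itself, and an idempotent $e$ of a ring $Q$ is directly finite if $eQ$ is. The maximal right quotient ring of $R$ is denoted by $Q(R)$. The following standard facts will be used (see \cite[Section 13]{La1999} and \cite[Chapters 1, 9 and 10]{Go1991}). In (Q2)--(Q4), $Q$ is a regular right self-injective ring.

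\begin{enumerate}[(Q1)]
\item A ring $R$ is right nonsingular if and only if $Q=Q(R)$ is regular. In that case $Q$ is right self-injective, it is prime if $R$ is prime, and its centre contains the centre of $R$. The injective hull of a right ideal of $R$ is a direct summand of $Q_Q$, and an embedding between finite direct sums of right ideals of $R$ extends to a $Q$-linear embedding between their injective hulls.
\item The ring $Q$ is uniquely a product of rings of Types $\If$, $\Iinf$, $\IIf$, $\IIinf$ and $\III$. A non-zero ring of Type $\Iinf$ or $\IIinf$ has a non-zero directly finite idempotent, but no non-zero directly finite central idempotent.
\item Suppose that $Q$ is prime. If $Q$ is directly finite, then it is simple, and it is either artinian or of Type $\IIf$. If $Q$ is not directly finite, then $2Q\cong Q$.
\item Among finitely generated projective $Q$-modules, finite direct sums and direct summands of directly finite modules are directly finite, directly finite modules cancel from direct sums, and $nA\lesssim nB$ with $n\ge1$ implies $A\lesssim B$.
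\end{enumerate}

The group algebra $KG$ is regular if and only if $G$ is locally finite and the order of each of its elements is non-zero in $K$. It is prime if and only if $G$ has no non-trivial finite normal subgroup (see \cite{Pa1977}).

Wreath products are restricted. Thus $C\wr H=N\rtimes H$, where the base group $N$ is the restricted direct product of the subgroups $h^{-1}Ch$, $h\in H$. A group $G$ is \emph{amenable} if for every finite $T\subseteq G$ and every $\varepsilon>0$ there is a non-empty finite $F\subseteq G$ with $|TF|\le(1+\varepsilon)|F|$. Abelian groups and locally finite groups are amenable, and so are subgroups and extensions of amenable groups.

\section{Preliminaries} \label{sec:prelim}

The aim of this section is Proposition \ref{prop:main}, on which all our examples depend.

Let a group $G$ act by automorphisms on a field $L$, and let $R=L*G$ be the skew group ring. It is a right $L$-vector space with basis $G$, and $\lambda g=g\lambda^g$ for $\lambda\in L$ and $g\in G$. The trivial action gives the group algebra. In this section, subspaces and dimensions refer to the right $L$-vector space structure. For $S\subseteq G$ we write $SL$ for the span of $S$. If $B$ is a subspace of $R$ and $g\in G$, then $Bg$ is a subspace of the same dimension. For $F\subseteq G$ we put $BF=\sum_{g\in F}Bg$.

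\begin{definition} \label{def:density}
The \emph{density} of a right ideal $I$ of $R$ is
\begin{equation*}
\delta(I)=\sup_S\frac{\dim(I\cap SL)}{|S|},
\end{equation*}
where $S$ runs through the non-empty finite subsets of $G$.
\end{definition}

Notice that $\delta(I)>0$ whenever $I\ne0$.

\begin{lemma} \label{lemma:leading}
Let $S$ and $F$ be finite subsets of $G$, and let $B$ be a subspace of $SL$. Then $|F|\dim B\le|S|\dim BF$.
\end{lemma}

\begin{proof}
Fix a total order on the set $SF$. Call an element of $SF$ a \emph{leading position} of a subspace $U\subseteq(SF)L$ if it is the largest element of the support of some non-zero vector in $U$. By Gaussian elimination, $U$ has exactly $\dim U$ leading positions.

For $g\in F$, the subspace $Bg$ has $\dim B$ leading positions. They lie in $Sg$, and they are leading positions of $BF$. An element of $SF$ lies in $Sg$ for at most $|S|$ elements $g$, and the inequality follows.
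\end{proof}

\begin{lemma} \label{lemma:sum}
Suppose that $G$ is amenable. If $I_1,\dots,I_n$ are right ideals of $R$ such that $I_1\oplus\dots\oplus I_n\lesssim R$, then $\sum_{j=1}^n\delta(I_j)\le1$.
\end{lemma}

\begin{proof}
Let $\phi:\bigoplus_jI_j\to R$ be an embedding. Let $S_1,\dots,S_n$ be non-empty finite subsets of $G$, and put $B_j=I_j\cap S_jL$. There is a finite $T\subseteq G$ with $\phi(\bigoplus_jB_j)\subseteq TL$. For every finite $F\subseteq G$, the map $\phi$ then embeds $\bigoplus_jB_jF$ in $(TF)L$. By Lemma \ref{lemma:leading},
\begin{equation*}
|F|\sum_{j=1}^n\frac{\dim B_j}{|S_j|}\le\sum_{j=1}^n\dim B_jF\le|TF|.
\end{equation*}
Since $G$ is amenable, we get $\sum_j\dim B_j/|S_j|\le1$. Now take the supremum over $S_1,\dots,S_n$.
\end{proof}

\begin{lemma} \label{lemma:countable}
Suppose that $G$ is amenable. Then every essential right ideal of $R$ contains a countably generated essential right ideal of $R$.
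\end{lemma}

\begin{proof}
Let $I$ be essential, and choose a maximal independent family of non-zero principal right ideals contained in $I$. Its sum is essential in $I$ and hence in $R$. By Lemma \ref{lemma:sum}, at most $n$ members of the family have density at least $1/n$. So the family is countable.
\end{proof}

\begin{prop} \label{prop:main}
Suppose that $G$ is amenable, that $R$ is prime and right nonsingular, and that $\delta(I)>1/2$ for every countably generated essential right ideal $I$ of $R$. Then $Q(R)$ is simple and directly finite. If in addition $R$ contains arbitrarily large finite sets of non-zero orthogonal idempotents, then $Q(R)$ is of Type $\IIf$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:countable}, every essential right ideal of $R$ has density greater than $1/2$. The ring $Q=Q(R)$ is prime, regular and right self-injective. If it is not directly finite, then (Q3) provides an isomorphism $\phi:Q\oplus Q\to Q$. Since $R_R$ is essential in $Q_R$, the right ideal
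\begin{equation*}
I=\{r\in R\mid\phi(r,0)\in R\text{ and }\phi(0,r)\in R\}
\end{equation*}
is essential in $R$. But $\phi$ embeds $I\oplus I$ in $R$, so $\delta(I)\le1/2$ by Lemma \ref{lemma:sum}. This contradiction shows that $Q$ is directly finite. The additional hypothesis prevents $Q$ from being artinian, so the remaining claims follow from (Q3).
\end{proof}

\section{Wreath products with a free abelian base} \label{sec:wreath}

Here the hypothesis of Proposition \ref{prop:main} is verified by counting transcendence degrees (Theorem \ref{thm:wreath}). We first record that amenability is necessary.

\begin{lemma} \label{lemma:necessary}
If $KG$ is right nonsingular and $Q(KG)$ is directly finite, then $G$ is amenable.
\end{lemma}

\begin{proof}
Bartholdi and Kielak have shown that if $G$ is not amenable, then $m(KG)\lesssim n(KG)$ for some $m>n$. (See the proof of the theorem in \cite[Appendix A]{Ba2019}. The assumption on zero divisors made there is not used to construct this embedding.) With $Q=Q(KG)$ it follows that $mQ\lesssim nQ$. Since $mQ$ is injective, $nQ$ is then not directly finite, and by (Q4) neither is $Q$.
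\end{proof}

\begin{theorem} \label{thm:wreath}
Let $A$ be a free abelian group of uncountable rank, let $H$ be any group, and let $G=A\wr H$. Then $KG$ is prime and right nonsingular, and the following 2 conditions are equivalent:
\begin{enumerate}
\item \label{w:1} The group $H$ is amenable.
\item \label{w:2} The ring $Q(KG)$ is directly finite.
\end{enumerate}
If they hold and $H$ has finite subgroups of unbounded order, then $Q(KG)$ is simple of Type $\IIf$.
\end{theorem}

\begin{proof}
Let $(a_i)_{i\in\Lambda}$ be a basis of $A$. The base group $N$ is free abelian on the elements $x_{i,h}=h^{-1}a_ih$, and it is its own centralizer in $G$. A finite normal subgroup of $G$ meets $N$ trivially, so it centralizes $N$ and must be trivial. Thus $KG$ is prime.

Let $L=K(x_{i,h}\mid i\in\Lambda,\ h\in H)$ be the field of fractions of $KN$, and let $R=L*H\supseteq KG$. Every element of $R$ has the form $as^{-1}$ with $a\in KG$ and $0\ne s\in KN$. So $R$ is a right ring of quotients of $KG$, and $Q(KG)=Q(R)$.

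The ring $R$ is simple by the classical shortest-element argument (cf.\ \cite[Chapter 2]{Mo1980}). Indeed, in a non-zero ideal choose a non-zero element $y$ whose support has minimal size, normalized so that $y=1+\sum_{h\ne1}h\lambda_h$. For $\mu\in L$, the element $\mu y-y\mu=\sum_{h\ne1}h(\mu^h-\mu)\lambda_h$ has smaller support and therefore vanishes. Since $H$ acts faithfully on $L$, we get $y=1$. Being simple, $R$ is prime and right nonsingular. Hence $KG$ is right nonsingular by (Q1).

$\eqref{w:2}\Rightarrow\eqref{w:1}$ follows from Lemma \ref{lemma:necessary}.

$\eqref{w:1}\Rightarrow\eqref{w:2}$: Let $I$ be a countably generated essential right ideal of $R$. There is a countable $\Lambda_0\subseteq\Lambda$ such that the generators lie in $R_0=L_0*H$, where $L_0=K(x_{i,h}\mid i\in\Lambda_0,\ h\in H)$. Put $I_0=I\cap R_0$. Multiplication identifies $R$ with $R_0\otimes_{L_0}L$, and $I=I_0R=I_0L$ with $I_0\otimes_{L_0}L$.

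Choose $i\in\Lambda\setminus\Lambda_0$. Since $I$ is essential, there is a non-zero $\xi\in I\cap a_i^{-1}I$. Let $S\subseteq H$ be its support, and write
\begin{equation*}
\xi=\sum_{h\in S}h\psi_h,\qquad a_i\xi=\sum_{h\in S}h\,x_{i,h}\psi_h,
\end{equation*}
where $0\ne\psi_h\in L$. Let $b_1,\dots,b_r$ be an $L_0$-basis of $I_0\cap SL_0$. It is also an $L$-basis of $I\cap SL$. So $\xi=\sum_jb_j\mu_j$ and $a_i\xi=\sum_jb_j\nu_j$ with $\mu_j,\nu_j\in L$. After multiplying $\xi$ on the right by a scalar, we may assume that some $\mu_j$ equals $1$.

The field generated over $L_0$ by the $\mu_j$ and $\nu_j$ now has transcendence degree at most $2r-1$. For each $h\in S$ it contains $\psi_h$ and $x_{i,h}\psi_h$, and hence $x_{i,h}$. The elements $x_{i,h}$ are algebraically independent over $L_0$. Consequently $|S|\le2r-1$, and $\delta(I)\ge r/|S|>1/2$. Proposition \ref{prop:main} shows that $Q(R)$ is simple and directly finite.

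Finally, if $F$ is a finite subgroup of $H$, then the subring $L*F$ is isomorphic to $\End_{L^F}(L)\cong M_{|F|}(L^F)$ by Galois theory. So it contains $|F|$ non-zero orthogonal idempotents, and the last claim also follows from Proposition \ref{prop:main}.
\end{proof}

\section{Locally finite groups} \label{sec:lf}

In this section a group-theoretic condition is given under which a regular group algebra has a maximal right quotient ring of Type $\IIf$ (Theorem \ref{thm:lf}). A regular group algebra has no transcendental elements, and the next lemma takes over the role of transcendence degree.

\begin{lemma} \label{lemma:commuting}
Let $E$ be a vector space over a field, let $d\ge1$ and $m\ge0$, and let $A_1,\dots,A_m$ be unital subalgebras of $\End(E)$ such that $A_i$ commutes elementwise with $A_j$ for $i\ne j$. For each $i$, let $Y_i$ be a $d$-dimensional $A_i$-invariant subspace such that the restriction map $A_i\to\End(Y_i)$ is surjective. If $Y$ is a non-zero finite-dimensional subspace of $E$ containing $Y_1,\dots,Y_m$, then
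\begin{equation*}
\dim Y\ge(d-1)m+1.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$, and choose $a\in A_m$ which acts on $Y_m$ as a nilpotent Jordan block of size $d$. Put $E_j=\ker a^j$ for $0\le j<d$, and $E_d=E$. Then
\begin{equation*}
0=E_0\subseteq E_1\subseteq\dots\subseteq E_d=E
\end{equation*}
is a chain of subspaces which are invariant under $A_1,\dots,A_{m-1}$, and $\dim(Y_m\cap E_j)=j$. For $1\le j\le d$, let $Y^{(j)}$ be the image of $Y\cap E_j$ in $E_j/E_{j-1}$. Each $Y^{(j)}$ is non-zero because $Y_m\subseteq Y$, and $\dim Y=\sum_j\dim Y^{(j)}$.

Let $i<m$. Since $Y_i$ is a simple $A_i$-module, each $Y_i\cap E_j$ is either $0$ or $Y_i$. So there is exactly one $j=j(i)$ such that $Y_i\subseteq E_j$ and $Y_i\cap E_{j-1}=0$. For this $j$, the quotient map carries $Y_i$ isomorphically onto an $A_i$-submodule of $E_j/E_{j-1}$ contained in $Y^{(j)}$.

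Let $m_j$ be the number of $i<m$ with $j(i)=j$. The induction hypothesis, applied in $E_j/E_{j-1}$, gives $\dim Y^{(j)}\ge(d-1)m_j+1$. Summing over $j$, we get
\begin{equation*}
\dim Y\ge(d-1)(m-1)+d=(d-1)m+1. \qedhere
\end{equation*}
\end{proof}

\begin{definition} \label{def:wreathed}
A subgroup $H$ of a group $G$ is \emph{wreathed in $G$} if there is a finite non-abelian subgroup $C$ of $G$ such that the inclusions of $C$ and $H$ extend to an embedding of $C\wr H$ in $G$.
\end{definition}

\begin{prop} \label{prop:wreathed}
Suppose that $KG$ is regular and that $H$ is wreathed in $G$. If $I$ is a right ideal of $KH$ such that $I\cdot KG$ is essential in $KG$, then $\delta(I)>1/2$.
\end{prop}

\begin{proof}
Let $C$ be as in Definition \ref{def:wreathed}, and let $C'$ be its commutator subgroup. Then
\begin{equation*}
f=1-\frac1{|C'|}\sum_{c\in C'}c
\end{equation*}
is a non-zero central idempotent of $KC$. The right ideal $J=\bigcap_{c\in C}c(I\cdot KG)$ is a finite intersection of essential right ideals, so it is essential. Hence $J\cap fKG$ is a non-zero left $KC$-module. It is contained in $I\cdot KG$, and $f$ acts on it as the identity.

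Extend scalars to an algebraic closure $\Kb$ of $K$, and put $\overline I=I\otimes_K\Kb$. We obtain a simple left $\Kb C$-submodule $V$ of $\overline I\cdot\Kb G$ on which $f$ acts as the identity. Since $f$ annihilates every one-dimensional module, $d=\dim V$ is at least $2$.

Let $N$ be the base group of $W=C\wr H$, let $T$ be a set of representatives for the cosets $Wg$ in $G$, and let $E$ be the $\Kb$-span of $NT$. Then $E$ is a left $\Kb N$-module. Multiplication identifies $\Kb G$ with $\Kb H\otimes E$, and $\overline I\cdot\Kb G$ with $\overline I\otimes E$. Write each $\xi\in V$ as
\begin{equation*}
\xi=\sum_{h\in H}h\,\pi_h(\xi),\qquad\pi_h(\xi)\in E.
\end{equation*}
Then $\pi_h(c\xi)=(h^{-1}ch)\pi_h(\xi)$ for $c\in C$. So each $\pi_h$ is zero or injective. The set $S=\{h\in H\mid\pi_h\ne0\}$ is finite and non-empty. We estimate the dimension of $Y=\sum_{h\in S}\pi_h(V)$ in two ways.

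For $h\in S$, the subspace $\pi_h(V)$ is a simple left module of dimension $d$ over $\Kb[h^{-1}Ch]$. By Burnside's theorem, this algebra induces every endomorphism of $\pi_h(V)$. The subgroups $h^{-1}Ch$ commute with each other, so Lemma \ref{lemma:commuting} gives
\begin{equation} \label{eq:lower}
\dim Y\ge(d-1)|S|+1.
\end{equation}

On the other hand, let $b_1,\dots,b_r$ be a $K$-basis of $I\cap KS$. It is a $\Kb$-basis of $\overline I\cap\Kb S$, and
\begin{equation*}
V\subseteq(\overline I\otimes E)\cap(\Kb S\otimes E)=(\overline I\cap\Kb S)\otimes E.
\end{equation*}
There are therefore linear maps $\sigma_1,\dots,\sigma_r:V\to E$ with $\xi=\sum_jb_j\sigma_j(\xi)$ for all $\xi\in V$. Every $\pi_h$ is a linear combination of the $\sigma_j$. Thus $Y\subseteq\sum_j\sigma_j(V)$, and
\begin{equation} \label{eq:upper}
\dim Y\le dr.
\end{equation}
From \eqref{eq:lower} and \eqref{eq:upper} we get $\delta(I)\ge r/|S|>(d-1)/d\ge1/2$.
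\end{proof}

\begin{theorem} \label{thm:lf}
Suppose that $KG$ is regular and that every countable subgroup of $G$ is wreathed in $G$. Then $KG$ is prime, and $Q(KG)$ is simple of Type $\IIf$.
\end{theorem}

\begin{proof}
Let $a,b\in KG$ be non-zero, and let $H$ be a finite subgroup containing their supports. Choose $C$ as in Definition \ref{def:wreathed}, and let $1\ne c\in C$. The elements $hch'=(hch^{-1})hh'$ with $(h,h')\in H\times H$ are pairwise distinct, so $acb\ne0$. Thus $KG$ is prime. It is right nonsingular because it is regular, and $G$ is amenable because it is locally finite.

Let $I$ be a countably generated essential right ideal of $KG$. Its generators lie in $KH$ for some countable subgroup $H$, so $I=(I\cap KH)\cdot KG$. By Proposition \ref{prop:wreathed},
\begin{equation*}
\delta(I)\ge\delta(I\cap KH)>1/2,
\end{equation*}
where the second density is computed in $KH$.

Every finite subgroup of $G$ is wreathed, and so is properly contained in another finite subgroup. Choose a strictly increasing sequence of finite subgroups $F_n$, and put $e_n=|F_n|^{-1}\sum_{g\in F_n}g$. The differences $e_n-e_{n+1}$ are non-zero orthogonal idempotents. The theorem now follows from Proposition \ref{prop:main}.
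\end{proof}

\section{Types $\Iinf$ and $\IIinf$} \label{sec:infinite}

In this section it is shown that these two types do not occur for regular group algebras (Theorem \ref{thm:infinite}).

Let $R=KG$ be regular, and let $\cZ$ be the Boolean algebra of central idempotents of $R$. For idempotents, $e\le f$ means $ef=fe=e$. For an idempotent $e\in R$ put
\begin{equation*}
\rk(e)=\frac{\dim_K(eKH)}{|H|},
\end{equation*}
where $H$ is a finite subgroup with $e\in KH$. This number does not depend on $H$, it is positive if $e\ne0$, and it is additive on orthogonal idempotents. By a \emph{block} of $H$ we mean a primitive central idempotent $b$ of $KH$, and we put
\begin{equation*}
\rho_b(e)=\frac{\rk(eb)}{\rk(b)}.
\end{equation*}
Limits over $H$ are taken along the directed set of finite subgroups of $G$, and in the sums below $b$ runs through blocks of $H$.

\begin{definition}
Let $e\in R$ be an idempotent, let $0\ne v\in\cZ$, and let $t\ge0$. We say that $e$ \emph{has constant rank $t$ on $v$} if
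\begin{equation*}
\lim_H\sum_{b\le v}\rk(b)\,|\rho_b(e)-t|=0.
\end{equation*}
\end{definition}

In that case $\rk(ev)=t\rk(v)$, and $e$ has constant rank $t$ on every non-zero $w\in\cZ$ with $w\le v$.

\begin{lemma} \label{lemma:constant}
For every idempotent $e\in R$ there are non-zero orthogonal $v_1,\dots,v_m\in\cZ$ with sum $1$ such that $e$ has constant rank on each $v_i$.
\end{lemma}

\begin{proof}
Characters are understood to be complex valued, and are Brauer characters if $K$ has positive characteristic. The orders of the finite subgroups of $G$ are non-zero in $K$, so the usual orthogonality relations hold.

Let $\Delta$ be the subgroup of elements of $G$ with finitely many conjugates. Choose a finite subgroup $F_0$ with $e\in KF_0$. The normal closure $D$ of $F_0\cap\Delta$ in $G$ is finitely generated, hence finite, and it lies in $\Delta$. So $F=F_0D$ is finite and $F\cap\Delta=D$. Let $v_1,\dots,v_m$ be the sums of the $G$-orbits of blocks of $D$, and let $\theta$ be the character of the left $KF$-module $KFe$.

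Consider finite subgroups $H\supseteq F$ which are so large that $HC_G(D)=G$. For a block $b$ of $H$, let $\tau_b$ be the character of the left $KH$-module $bKH$ divided by its degree. Since $ebKH\cong\Hom_{KF}(KFe,bKH)$ as vector spaces,
\begin{equation} \label{eq:rho}
\rho_b(e)=\frac1{|F|}\sum_{g\in F}\theta(g^{-1})\tau_b(g).
\end{equation}
Suppose that $b\le v_i$. By Clifford's theorem, the restriction of $bKH$ to $D$ is a multiple of the direct sum of the simple $KD$-modules belonging to $v_i$. So the restriction of $\tau_b$ to $D$ depends only on $i$. The terms of \eqref{eq:rho} with $g\in D$ therefore add up to a number $t_i$ which is independent of $H$ and of $b\le v_i$. It is a positive multiple of an inner product of characters of $D$, so $t_i\ge0$.

The number $\tau_b(g)$ is the average of $\chi(g)/\chi(1)$ over the absolutely irreducible characters $\chi$ of $H$ belonging to $b$, with weights proportional to $\chi(1)^2$. Moreover $\rk(b)$ is the sum of $\chi(1)^2/|H|$ over the same characters. By convexity and the second orthogonality relation,
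\begin{equation*}
\sum_b\rk(b)|\tau_b(g)|^2\le\frac1{|H|}\sum_\chi|\chi(g)|^2=\frac1{[H:C_H(g)]}.
\end{equation*}
We have $\sum_b\rk(b)=1$ and $|\theta(g^{-1})|\le|F|$. So \eqref{eq:rho} and the Cauchy--Schwarz inequality give
\begin{equation*}
\sum_{i=1}^m\sum_{b\le v_i}\rk(b)\,|\rho_b(e)-t_i|\le\sum_{g\in F\setminus D}[H:C_H(g)]^{-1/2}.
\end{equation*}
Each $g\in F\setminus D$ has infinitely many conjugates in $G$, so the right-hand side tends to $0$.
\end{proof}

\begin{lemma} \label{lemma:step}
Let $n\ge1$ and $k\ge0$, let $0\ne v\in\cZ$, and let $e,y\in R$ be idempotents. Suppose that on $v$ the idempotent $e$ has constant rank at least $5/n$, and $y$ has constant rank at most $2^{-k}$. Then there are a non-zero $w\in\cZ$ with $w\le v$ and an idempotent $y'\le yw$ such that:
\begin{enumerate}[(i)]
\item $y'$ has constant rank at most $2^{-k-1}$ on $w$,
\item $2^{k+1}\bigl((yw-y')R\bigr)\lesssim n(ewR)$.
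\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a finite subgroup with $e,y,v\in KH$. Let $z$ be the sum of the blocks $b\le v$ of $H$ for which $\rho_b(e)<4/n$ or $\rho_b(y)>2^{1-k}$. By the definition of constant rank, $H$ can be chosen so that $\rk(z)\le2^{-k-1}\rk(v)$.

For every block $b\le v-z$ we have $2^{k+1}\rho_b(y)\le4\le n\rho_b(e)$. Since $bKH$ is simple artinian, this gives $2^{k+1}(ybKH)\lesssim n(ebKH)$. Adding over these blocks and inducing to $G$, we get
\begin{equation} \label{eq:embed}
2^{k+1}\bigl(y(v-z)R\bigr)\lesssim n(eR).
\end{equation}

The element $yz$ is an idempotent below $v$, and $\rk(yz)\le2^{-k-1}\rk(v)$. By Lemma \ref{lemma:constant}, $v$ is a finite orthogonal sum of non-zero elements of $\cZ$ on each of which $yz$ has constant rank. On at least one of them, say $w$, this rank is at most $2^{-k-1}$. Put $y'=yzw$. Then (i) holds, and (ii) follows on multiplying \eqref{eq:embed} by the central idempotent $w$.
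\end{proof}

\begin{theorem} \label{thm:infinite}
If $KG$ is regular, then the Type $\Iinf$ part and the Type $\IIinf$ part of $Q(KG)$ are zero.
\end{theorem}

\begin{proof}
Put $Q=Q(R)$, and suppose that $c$ is a non-zero central idempotent of $Q$ such that $cQ$ is of Type $\Iinf$ or $\IIinf$. By (Q2), $cQ$ contains a non-zero directly finite idempotent $e_0$. The non-zero right ideal $e_0Q\cap R$ of the regular ring $R$ contains a non-zero idempotent $e$. Then $eQ$ is directly finite and $e=ec$. By Lemma \ref{lemma:constant}, $e$ has constant rank $t>0$ on some non-zero $u\in\cZ$. Choose an integer $n\ge5/t$. We will prove that
\begin{equation} \label{eq:goal}
uQ\lesssim n(eQ).
\end{equation}
This implies that $u(1-c)=0$, and by (Q4) that $uQ$ is directly finite. Since $u$ is central in $Q$, it contradicts (Q2).

We construct, for each $k\ge0$, a set $\cV_k$ of non-zero orthogonal elements of $\cZ$ below $u$, and idempotents $y_{k,v}\le v$ for $v\in\cV_k$, such that:
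\begin{enumerate}[(a)]
\item $y_{k,v}$ has constant rank at most $2^{-k}$ on $v$,
\item every non-zero element of $\cZ$ below $u$ has non-zero product with some $v\in\cV_k$.
\end{enumerate}
Start with $\cV_0=\{u\}$ and $y_{0,u}=u$. Given $v\in\cV_k$, choose a maximal orthogonal set of non-zero elements $w\le v$ of $\cZ$ for which there is an idempotent $y'\le y_{k,v}w$ satisfying (i) and (ii) of Lemma \ref{lemma:step} with $y=y_{k,v}$. For each chosen $w$ fix such a $y'$, and put
\begin{equation*}
y_{k+1,w}=y',\qquad p_{k,w}=y_{k,v}w-y'.
\end{equation*}
Let $\cV_{k+1}$ be the union of the chosen sets over all $v\in\cV_k$. Property (a) is clear. If a non-zero $u'\le u$ in $\cZ$ were orthogonal to all of $\cV_{k+1}$, we could choose $v\in\cV_k$ with $u'v\ne0$, and Lemma \ref{lemma:step} applied on $u'v$ would contradict maximality. So (b) holds too.

The idempotents $p_{k,w}$, for $k\ge0$ and $w\in\cV_{k+1}$, are pairwise orthogonal. Indeed, let $(k,w)\ne(l,w')$ with $k\le l$. Then either $ww'=0$, or else $k<l$, $w'\le w$ and $p_{l,w'}\le y_{k+1,w}$. Put
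\begin{equation*}
I_k=\bigoplus_{w\in\cV_{k+1}}p_{k,w}R,\qquad I=\bigoplus_{k\ge0}I_k\subseteq uR.
\end{equation*}
Adding the embeddings in (ii) over the orthogonal central idempotents $w\in\cV_{k+1}$ gives
\begin{equation} \label{eq:Ik}
2^{k+1}I_k\lesssim n(eR).
\end{equation}
If $v\in\cV_k$ and $v_j$ is the element of $\cV_j$ above $v$ for $0\le j\le k$, then a telescoping sum gives
\begin{equation} \label{eq:telescope}
v-y_{k,v}=\sum_{j=0}^{k-1}p_{j,v_{j+1}}v\in I.
\end{equation}

We claim that $I$ is essential in $uR$. As $R$ is regular, it suffices to show that $fR\cap I\ne0$ for every non-zero idempotent $f\in uR$. By Lemma \ref{lemma:constant}, $f$ has constant rank $s>0$ on some non-zero $u'\le u$ in $\cZ$. Choose $k$ with $2^{-k}<s$, and then $v\in\cV_k$ such that $w=u'v\ne0$. We have
\begin{equation*}
\rk(fw)=s\rk(w)>2^{-k}\rk(w)\ge\rk(y_{k,v}w).
\end{equation*}
So, for a sufficiently large finite subgroup $H$, left multiplication by $y_{k,v}$ is a map $fwKH\to y_{k,v}wKH$ with non-zero kernel. An element $r$ of this kernel satisfies $r=(v-y_{k,v})r$, and hence lies in $fR\cap I$ by \eqref{eq:telescope}. This proves the claim. Thus $uQ$ is the injective hull of $I$.

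Let $E_k$ be the injective hull of $I_k$, and let $P=n(eQ)$. By \eqref{eq:Ik} and (Q1), $2^{k+1}E_k\lesssim P$. In particular $P$ and all the $E_k$ are directly finite. For each $m\ge0$,
\begin{equation*}
2^{m+1}(E_0\oplus\dots\oplus E_m)\lesssim(2^m+\dots+2+1)P\lesssim2^{m+1}P,
\end{equation*}
so $E_0\oplus\dots\oplus E_m$ is isomorphic to a direct summand of $P$ by (Q4). Suppose that we already have a decomposition $P=E'_0\oplus\dots\oplus E'_{m-1}\oplus P_m$ with $E'_j\cong E_j$. Cancelling $E_0\oplus\dots\oplus E_{m-1}$, we find that $P_m=E'_m\oplus P_{m+1}$ with $E'_m\cong E_m$. By recursion, $\bigoplus_{k\ge0}E_k\lesssim P$. Hence $I$ embeds in $P$, and passing to the injective hull gives \eqref{eq:goal}.
\end{proof}

\section{Examples and the list of types} \label{sec:examples}

We finish by exhibiting groups to which Theorems \ref{thm:wreath} and \ref{thm:lf} apply, and by drawing the consequences.

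\begin{cor} \label{cor:metabelian}
There is a metabelian group $G$ of cardinality $\aleph_1$ such that, for every field $K$, the algebra $KG$ is prime and right nonsingular and $Q(KG)$ is simple of Type $\IIf$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:wreath} with $A$ of rank $\aleph_1$ and $H=\mathbb Q/\mathbb Z$.
\end{proof}

\begin{cor} \label{cor:amenable}
For a group $H$ and a field $K$, the following 3 conditions are equivalent:
\begin{enumerate}
\item \label{a:1} The group $H$ is amenable.
\item \label{a:2} The group $H$ embeds in a group $G$ such that $KG$ is prime and right nonsingular and $Q(KG)$ is of Type $\IIf$.
\item \label{a:3} The group $H$ embeds in a group $G$ such that $Q(KG)$ is regular and directly finite.
\end{enumerate}
\end{cor}

\begin{proof}
For $\eqref{a:1}\Rightarrow\eqref{a:2}$, apply Theorem \ref{thm:wreath} to $H\times\mathbb Q/\mathbb Z$. The implication $\eqref{a:2}\Rightarrow\eqref{a:3}$ is immediate, and $\eqref{a:3}\Rightarrow\eqref{a:1}$ follows from (Q1) and Lemma \ref{lemma:necessary}.
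\end{proof}

\begin{cor} \label{cor:lf}
Let $K$ be a field.
\begin{enumerate}
\item \label{l:1} If $KH$ is regular, then $H$ embeds in a group $G$ of cardinality $\max(|H|,\aleph_1)$ such that $KG$ is prime and regular and $Q(KG)$ is simple of Type $\IIf$.
\item \label{l:2} For every prime $p$ different from the characteristic of $K$, there is a locally finite $p$-group $G$ of cardinality $\aleph_1$ with these properties.
\item \label{l:3} If $K$ has characteristic zero, there is a simple locally finite group $G$ of cardinality $\aleph_1$ with these properties.
\end{enumerate}
\end{cor}

\begin{proof}
\eqref{l:1}: Choose a finite non-abelian group $C$ whose order is non-zero in $K$. Define groups $G_\alpha$ for $\alpha\le\omega_1$ by $G_0=H$ and $G_{\alpha+1}=C\wr G_\alpha$, taking unions at limit ordinals. Let $G=G_{\omega_1}$. The class of locally finite groups in which all element orders are non-zero in $K$ is closed under extensions and directed unions. So $KG$ is regular, and $G$ has the stated cardinality.

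A countable subgroup $H_0$ of $G$ lies in $G_\alpha$ for some $\alpha<\omega_1$. The subgroup of $G_{\alpha+1}$ generated by $H_0$ and $C$ is then $C\wr H_0$. Hence $H_0$ is wreathed in $G$, and Theorem \ref{thm:lf} applies.

\eqref{l:2}: In the construction above, take $H$ trivial and $C$ a $p$-group.

\eqref{l:3}: By a theorem of Hall \cite{Hal1959}, every countable locally finite group embeds in a countable simple locally finite group. Start with $G_0$ trivial, let $G_{\alpha+1}$ be such a simple group containing $C\wr G_\alpha$, and take unions at limit ordinals. Then $G=G_{\omega_1}$ is the union of a chain of simple groups, so it is simple. Theorem \ref{thm:lf} applies as before.
\end{proof}

\begin{cor} \label{cor:list}
Let $K$ be a field. If $KG$ is regular, then $Q(KG)$ is a product of rings of Types $\If$, $\IIf$ and $\III$. Each of these three is the type of $Q(KG)$ for some group $G$ such that $KG$ is prime and regular.
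\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:infinite}. The trivial group gives Type $\If$, and Corollary \ref{cor:lf} gives Type $\IIf$.

For Type $\III$, take the countable group $G_\omega$ from the proof of Corollary \ref{cor:lf}\eqref{l:2}. Its finite subgroups are wreathed in it, so $KG_\omega$ is prime by the first paragraph of the proof of Theorem \ref{thm:lf}. Hannah and O'Meara \cite{HaOM1977} proved that a prime nonsingular group algebra of a non-trivial locally finite group with countable conjugacy classes has a simple, directly infinite maximal right quotient ring. Let $Q$ be this ring for $G_\omega$. By simplicity, every non-zero idempotent $e\in Q$ satisfies $Q\lesssim n(eQ)$ for some $n$. By (Q4), $Q$ therefore has no non-zero directly finite idempotent, which means that it is of Type $\III$.
\end{proof}

\end{document}
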